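\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\res}{{\restriction}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ps}{\mathcal P}

\title[SCH at uncountable cofinalities]{On the strength of failures of the singular cardinal hypothesis at uncountable cofinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A singular strong limit cardinal $\kappa$ is a counterexample to the Singular Cardinal Hypothesis if $2^\kappa>\kappa^+$. The strength of such a counterexample is measured by the order $o(\kappa)$ of the extenders on $\kappa$ in the core model $K$. It depends both on $\delta=\cf(\kappa)$ and on $\lambda=2^\kappa$. For uncountable $\delta$, Woodin showed that $o(\kappa)=\lambda+\delta$ is enough (see \cite{Cu}, and \cite{Me11,Me16} for another construction).

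In the other direction, Mitchell \cite{Mi} obtained an inner model with $o(\kappa)=\kappa^{++}$ when $\delta>\omega$. Gitik proved the same bound for $\delta=\omega$ \cite{G91}, where it is exact \cite{G89}, and he improved the uncountable case in \cite{G93}. The best general result is due to Gitik and Mitchell \cite{GM}. It gives $o(\kappa)\ge\lambda$ for $\delta>\omega$ and $o(\kappa)\ge\lambda+\delta$ for $\delta>\omega_1$, provided that $\lambda$ is not of the form $\mu^+$ with $\cf(\mu)\le\kappa$. For the omitted values their bound has only cardinality $\mu$.

One might expect $\mu$ to be the right size, since by K\"onig's theorem it suffices to add $\mu$ subsets to $\kappa$. At countable cofinality Gitik and Magidor \cite{GMa} do obtain $2^\kappa>\kappa^{+\omega}$ from $o(\kappa)=\kappa^{+\omega}$. We show that for $\delta>\omega_1$ such a saving is possible in just one situation.

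\begin{theorem}\label{main}
Assume that there is no sharp for an inner model with a strong cardinal. Let $\kappa$ be a singular strong limit cardinal of cofinality $\delta>\omega$, and let $\lambda=2^\kappa>\kappa^+$.
\begin{itemize}
\item[(i)] If $\delta>\omega_1$ then $o(\kappa)\ge\lambda+\delta$, unless $\lambda=\mu^+$ where $\cf(\mu)=\delta$ and $\cf^K(\mu)<\kappa$.
\item[(ii)] If $\delta=\omega_1$ and $\lambda=\mu^+$, where either $\omega_1<\cf(\mu)<\kappa$ or $\mu=(\kappa^{+\omega})^K$, then $o(\kappa)\ge\lambda+1$.
\end{itemize}
\end{theorem}

In the exceptional case of (i) we have $o(\kappa)\ge\mu$ by \cite{GM}. This bound is exact, because the hypothesis of the next theorem holds in $K$ when $o(\kappa)=\mu$.

\begin{theorem}\label{sharp}
Assume the GCH. Let $\delta<\kappa$ be regular and uncountable, and let $\mu>\kappa$ be a cardinal of cofinality $\delta$. Suppose that for each cardinal $\nu<\mu$ there is $i\colon V\to W$ with critical point $\kappa$, $i(\kappa)>\nu$ and $H_\nu\subset W$. Then there is a generic extension, preserving $\delta$ and all cardinals $\ge\kappa$, in which $\kappa$ is a strong limit of cofinality $\delta$ and $2^\kappa=\mu^+$.
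\end{theorem}

If $\delta<\cf(\mu)<\kappa$ in the ground model, one can first collapse $\cf(\mu)$ to $\delta$. Together with Woodin's construction, the two theorems thus give the optimal bound for every value of $2^\kappa$ and every cofinality above $\omega_1$. Two instances follow.

\begin{corollary}
The existence of a strong limit $\kappa$ of cofinality $\omega_2$ with $2^\kappa=\kappa^{+\omega+1}$ is equiconsistent with $\exists\kappa\;o(\kappa)=\kappa^{+\omega+1}+\omega_2$. With $2^\kappa=\kappa^{+\omega_2+1}$ instead, it is equiconsistent with $\exists\kappa\;o(\kappa)=\kappa^{+\omega_2}$.
\end{corollary}

Theorem~\ref{sharp} also shows that the bound $\lambda+\delta$, which is stated in \cite{GM} for cardinals $\lambda\le2^\kappa$, cannot be applied to singular $\lambda$ of cofinality $\delta$. We do not use that bound. Gitik \cite{G99} asks for the exact strength when $\delta=\omega_1$. Theorem~\ref{sharp} gives it for values such as $2^\kappa=\kappa^{+\omega_1+1}$, and theorem~\ref{main}(ii) raises the known lower bound for some others, but we do not settle this cofinality in general.

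The main new point is lemma~\ref{jump}: the extender to which an indiscernible belongs cannot have its order in the interval $[\mu,\mu^+)$. To apply it we must find indiscernibles whose extenders have order at least $\mu$, and for this we need local forms of two results of \cite{G93,GM}. One is the reconstruction of an extender which is used uncountably often. It yields the semicontinuity lemma~\ref{semi}, whose version for measures is in \cite{Mi}. The other is the count of indiscernible sequences in lemma~\ref{count}, where the use of scales goes back to \cite{G91}. We include proofs of both.

Section~2 analyzes the indiscernibles. Theorem~\ref{main}(i) is proved in section~3 and theorem~\ref{main}(ii) in section~4. Section~5 proves theorem~\ref{sharp} and uses no core model theory.

\subsection*{Notation}
Until section~5 we assume that there is no sharp for an inner model with a strong cardinal. Thus in no mouse is one cardinal strong up to a larger measurable cardinal. We index extenders as in \cite[Chapter~8]{Z}, so that normal iterations are linear. For an extender $E$ on a mouse, $\len(E)$ is the image of its critical point, and its index $\ind(E)$ is the successor of $\len(E)$ in the ultrapower. The $\beta$th total extender with critical point $\alpha$ has \emph{order} $\beta$, and its ultrapower satisfies $o(\alpha)=\beta$. Without a superscript, $o(\alpha)$ is computed in $K$. We put
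\[\theta(\alpha)=\bigl(\max(\alpha,o(\alpha))^+\bigr)^K.\]
There are no measurable cardinals of $K$ in $(\alpha,\theta(\alpha)]$. The relations $<^*$ and $=^*$ between sequences are taken modulo bounded sets.

We use the following known facts. See \cite[\S1]{GM} and \cite[Chapter~8]{Z}, and \cite{MS} for (K2).
\begin{itemize}
\item[(K1)] $K$ satisfies the GCH. In $K$, an extender on $\alpha$ of order $\beta$ has index less than $\max(\beta,\alpha^+)^+$.
\item[(K2)] $\cf((\zeta^+)^K)\ge|\zeta|$ for $\zeta\ge\omega_2$. So $K$ computes successors of singular cardinals correctly.
\item[(K3)] If $\zeta\ge\omega_2$ is a cardinal of $K$, then every sound mouse which extends $K|\zeta$ and has projectum $\zeta$ belongs to $K$.
\item[(K4)] Every elementary $i\colon K\to W$, with $W$ transitive, is an iteration map. Hence $o^W(\alpha)<o(\alpha)$, where $\alpha$ is its critical point.
\item[(K5)] If $\alpha\ge\omega_2$ is a cardinal of $K$, $y\subset\theta(\alpha)$ and $|y|^\omega<|(\alpha^+)^K|$, then $y$ is contained in a set of $K$ which has size $\alpha$ in $K$.
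\item[(K6)] If $\kappa$ is a singular strong limit of uncountable cofinality, $\kappa^+<\nu\le2^\kappa$, and the cardinal $\nu$ is not the successor of a cardinal of cofinality at most $\kappa$, then $o(\kappa)\ge\nu$.
\end{itemize}
Fact (K5) is the covering lemma without indiscernibles of \cite[\S1.2]{GM}, in the form given by its proof: the arithmetic hypothesis serves to provide a small countably closed hull of $y$. Fact (K6) is part of the main theorem of \cite{GM}.

\section{The Covering Lemma}

Fix $\kappa$, $\delta$ and $\lambda$ as in theorem~\ref{main}. We may assume that $o(\kappa)<\lambda+\delta$, and (K6) gives $o(\kappa)\ge\kappa^{++}$. Choose a cardinal $\sigma$ with $\delta\le\sigma<\kappa$. If $\lambda=(\mu^+)^K$ for a cardinal $\mu$ of $K$ with $\cf^K(\mu)<\kappa$, require also that $\sigma\ge\cf^K(\mu)$. Take $X\prec H_\tau$ with $\kappa\in X$, ${}^\sigma X\subset X$ and $|X|=2^\sigma$, where $H_\tau$ is sufficiently elementary in $V$. Let $\pi\colon N\cong X$ with $N$ transitive.

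It is enough to prove the conclusion of the theorem in $N$. \emph{Through section~4, the symbols $K$, $\kappa$, $\lambda$, $\mu$, $o$ and $\theta$ will denote their versions in $N$.} Every $\sigma$-sequence from $N$ lies in $N$, so cofinalities up to $\sigma$ are absolute between $N$ and $V$.

We recall what the proof of the covering lemma provides (\cite[\S1.2]{GM}; see also \cite{MSS,C}). The model $K$ is an initial segment of an iterate of the true core model. Let $M_i$ be the models of the iteration, $F_i$ its extenders and $c_i$ their critical points, so that $\len(F_i)\le c_{i+1}$. Let $M$ be the first model which agrees with $K$ below $\kappa$. Since $\kappa$ is measurable in $K$, the iteration drops before it reaches $M$. We consider only those stages before $M$ which come after the last such drop, in model or degree. For these there are $\Sigma_1$-elementary maps $j_i\colon M_i\to M$. Let $h$ be the canonical Skolem function of $M$ and put $H(a)=h[a^{<\omega}]$.
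\begin{itemize}
\item[(I1)] $H(a)$ is a $\Sigma_1$-elementary substructure of $M$. It equals $\ran(j_i)$ if $\sup_{k<i}\len(F_k)\le a\le c_i$. It equals $M$ if $a$ bounds the lengths of all extenders used before $M$.
\item[(I2)] There is a function $h'$ in the true core model such that $\pi(h(s))=h'(\pi(s))$ whenever $s\in\kappa^{<\omega}$ and $h(s)<\kappa$.
\item[(I3)] $M_i$ and $K$ agree below $\ind(F_i)$ and have the same subsets of $c_i$. Both $\len(F_i)$ and $\ind(F_i)$ are cardinals of $K$, the order of $F_i$ is $o(c_i)$, and $\theta(c_i)<\len(F_i)$. Likewise $M|\theta(\kappa)=K|\theta(\kappa)$.
\end{itemize}
The cardinal $\pi(\kappa)$ is regular in the true core model and has uncountable cofinality. So (I2) shows that $H(a)\cap\kappa=a$ for arbitrarily large $a<\kappa$. By (I1) the critical points are then cofinal in $\kappa$. We ignore those below $((2^\sigma)^+)^N$, so that (K5) applies in $N$ to sets of size $\sigma$ at each of the others.

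We now index by critical points, writing $M_c$, $F_c$, $j_c$ and $j_{cd}\colon M_c\to M_d$, with $M_\kappa=M$. Put
\[\beta(c)=j_c(o(c)),\qquad \beta(\kappa)=o(\kappa).\]
Two critical points $c<d$ lie on the same \emph{thread} if $j_{cd}(c)=d$.

\begin{lemma}\label{thread}
Let $x\le\kappa$ be a limit of critical points. All sufficiently large $a<x$ with $H(a)\cap x=a$ are critical points, and they lie on one thread.
\end{lemma}

\begin{proof}
Given such an $a$, let $i$ be least with $\len(F_i)>a$. If $a<c_i$ then $a\in H(a)$ by (I1), which is false. If $c_i<a$ then $a$ is closed under the images by $F_i$ of all functions $c_i^{<\omega}\to c_i$ in $M_i$. Then $F_i\res a$ is of superstrong type, which is impossible. So $a=c_i$. Finally $j_a(a)=\min(H(a)\cap\mathrm{Ord}\setminus x)$ does not increase with $a$, and so is eventually constant.
\end{proof}

Thus $C=\{c:j_c(c)=\kappa\}$ is unbounded in $\kappa$. It is also closed: a limit point $\alpha<\kappa$ of $C$ is the preimage of $\kappa$ at the corresponding limit stage, so it must be the next critical point. Fix a closed unbounded $D\subset C$ of order type $\delta$.

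The iteration is not in $N$. The next two lemmas show that $N$ can nevertheless compute its action on sequences, modulo bounded sets.

\begin{lemma}\label{rank}
Let $\varepsilon\le\sigma$ be regular and uncountable, let $\eta\in N$, and let $H_\xi$, for $\xi<\varepsilon$, be sets containing $0$. Let $\mathcal A$ be the set of $b\colon\varepsilon\to\eta+1$ such that $b(\xi)\in H_\xi$ for all large $\xi$, and put $b^*(\xi)=\otp(H_\xi\cap b(\xi))$. If $\mathcal A\in N$, then the relation ``$b\in\mathcal A$ and $g=^*b^*$'' is definable in $N$, uniformly from $\mathcal A$.
\end{lemma}

\begin{proof}
For unbounded $S\subset\varepsilon$ let $<_S$ be eventual domination on $S$. This relation is well founded. For $b,b'\in\mathcal A$ we have $b'<_Sb$ if and only if $b'^*<_Sb^*$. Moreover every $g<_Sb^*$ agrees on a tail of $S$ with some $b'^*$. Hence the rank of $b$ in $(\mathcal A,<_S)$ equals the $<_S$-rank of $b^*$ among all functions $\varepsilon\to\eta+1$.

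If $g\ne^*b^*$ then one of these two functions is below the other on some unbounded $S$, and their $<_S$-ranks differ. So $g=^*b^*$ if and only if, for every $S$, the rank of $g$ equals the rank of $b$ in $\mathcal A$. All the sets and functions involved are in $N$, so $N$ computes these ranks correctly.
\end{proof}

Let $\kappa\le\eta<\theta(\kappa)$, and let $a\colon\delta\to\kappa$ converge to $\kappa$. Call $b\colon\delta\to\eta+1$ \emph{$a$-accessible} if $b(\xi)\in H(a(\xi))$ for all large $\xi$.

\begin{lemma}\label{access}
A function $b$ is $a$-accessible if and only if there is $e\colon\kappa^{<\omega}\to\eta+1$ in $K$ such that $b(\xi)\in e[a(\xi)^{<\omega}]$ for all large $\xi$. Hence lemma~\ref{rank} applies to the sets $H(a(\xi))$, uniformly in $a$.
\end{lemma}

\begin{proof}
Any such $e$ is in $M$ by (I3), and so is in $H(a(\xi))$ for large $\xi$. This gives one direction.

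Suppose that $b$ is $a$-accessible. By (K5) there is $e_0\colon\kappa\to\eta+1$ in $K$ whose range contains that of $b$. Let $u(\xi)$ be the least preimage of $b(\xi)$. For large $\xi$ we have $u(\xi)\in H(a(\xi))$, so $\pi(u)(\xi)\in h'[\pi(a)(\xi)^{<\omega}]$. By the elementarity of $\pi$ there is $e_1\colon\kappa^{<\omega}\to\kappa$ in $K$ with $u(\xi)\in e_1[a(\xi)^{<\omega}]$ for large $\xi$. Take $e=e_0\circ e_1$.
\end{proof}

\begin{lemma}\label{semi}
Let $\alpha$ be $\kappa$ or a critical point, with $\omega<\cf(\alpha)\le\sigma$. Suppose that $T=\{c<\alpha:j_{c\alpha}(c)=\alpha\}$ is cofinal in $\alpha$. Then $\beta(c)<\beta(\alpha)$ for all sufficiently large $c\in T$.
\end{lemma}

\begin{proof}
Put $\gamma=o(\alpha)$ and $\eta=\max(\alpha,\gamma)$. Write $x_c$ for $j_{c\alpha}^{-1}(x)$; for each $x\in M_\alpha$ this is defined for all large $c\in T$. If the lemma fails, there is a cofinal $S\subset T$ of order type $\cf(\alpha)$ on which $\gamma_c\le o(c)$.

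A function $b\colon S\to\eta+1$ has $b(c)\in\ran(j_{c\alpha})$ for all large $c$ if and only if there is $e\colon\alpha\to\eta+1$ in $K$ with $b(c)\in e[c]$ for all large $c$. Indeed, (K5) gives an $e$ whose range contains that of $b$. Every $e\colon\alpha\to\eta+1$ in $K$ is in $M_\alpha$, so $\ran(e)\cap\ran(j_{c\alpha})=e[c]$ for large $c$. By lemma~\ref{rank}, therefore, $N$ contains the map which takes $x\le\eta$ to the $=^*$-class of $\langle x_c:c\in S\rangle$.

For $c\in S$ let $G_c$ be the extender of $M_c$ on $c$ of order $\gamma_c$. Shrinking $S$, we may assume either that $G_c=F_c$ for all $c\in S$, or that every $G_c$ is on the sequence of $K$. All the $G_c$ are mapped to the extender $G$ of $M_\alpha$ on $\alpha$ of order $\gamma$, which may be its top extender. Let $G'$ be the restriction of $G$ to coordinates $s\in[\eta+1]^{<\omega}$ and to sets $Y\subset[\alpha]^{|s|}$ in $K$. Then $Y\in G'_s$ if and only if
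\begin{equation}\label{rec}
Y\cap[c]^{|s|}\in(G_c)_{s_c}\quad\text{for all large }c\in S.
\end{equation}
If $G_c=F_c$, the condition in \eqref{rec} says that $s_c\in Y$. Otherwise the sequence of the $G_c$ is in $N$. In either case $G'\in N$.

The ultrapower $W=\Ult(K,G')$ is well founded. For suppose that $[s^n,f_n]$ is a descending sequence in it. Since $\cf(\alpha)>\omega$, a single $c\in S$ satisfies all the instances of \eqref{rec} which express this. If $G_c=F_c$, then the values $f_n(s^n_c)$ descend. Otherwise the classes $[s^n_c,f_n\res[c]^{|s^n|}]$ descend in $\Ult(K,G_c)$. Both are impossible.

The ordinals up to $\eta$ are represented in $W$ by themselves. The function $o\res\alpha$ is computed in $K|\alpha=M_\alpha|\alpha$, and its image by $G$ takes the value $\gamma$ at $\alpha$. So $o^W(\alpha)=\gamma=o(\alpha)$, which contradicts (K4) in $N$.
\end{proof}

\begin{lemma}\label{images}
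$M$ and $K$ have the same subsets of $\kappa$. For all sufficiently large critical points $c<\kappa$:
\begin{itemize}
\item[(i)] if $c\in C$, then $j_c(F_c)$ is the extender of $K$ on $\kappa$ of order $\beta(c)$;
\item[(ii)] if $c\notin C$, then $j_c(\len(F_c))<\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
A subset of $\kappa$ in $M$ is the union of $\delta$ members of $K$, and so is in $N$. Thus the proper levels of $M$ with projectum $\kappa$ are in $N$, and by (K3) they are in $K$. With (I3) this proves the first assertion. It follows that the total extenders of $K$ on $\kappa$ form an initial segment of those of $M$. Lemma~\ref{semi} gives $\beta(c)<o(\kappa)$ for large $c\in C$, which proves (i).

If $c\notin C$ is large then $j_c(c)<\kappa$. If $F_c$ is the top extender of $M_c$, then $j_c(c)$ is the critical point of the top extender of $M$; this can happen only for a bounded set of such $c$. Otherwise $j_c(F_c)\in M$. Its length is below $\kappa$, since $j_c(c)$ is not strong up to $\kappa$ in $M|\kappa=K|\kappa$.
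\end{proof}

\section{Cofinality Above $\omega_1$}

Theorem~\ref{main} rests on the following two lemmas, both of which hold for all $\delta>\omega$.

\begin{lemma}\label{count}
If $\kappa^+\le\eta\le o(\kappa)$ and $\beta(c)\le\eta$ for all large $c\in C$, then $\lambda\le(|\eta|^\kappa)^K$.
\end{lemma}

\begin{lemma}\label{jump}
Let $\mu>\kappa$ be a limit cardinal of $K$ with $\mu\le o(\kappa)$. For all sufficiently large $c\in C$, if $\cf(j_c^{-1}(\mu))\le\sigma$ and $\beta(c)\ge\mu$, then $\beta(c)\ge(\mu^+)^K$.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{main}(i) from the lemmas]
Assume that $\delta>\omega_1$ and that $\lambda$ is not exceptional. Let $S$ be the set of limit points of $D$ of uncountable cofinality. It is stationary in $\kappa$. By lemma~\ref{semi}, if $\beta$ is bounded by $\eta$ on a stationary subset of $S$, then it is bounded by $\eta$ on a tail of $C$.

We claim that $\beta(c)\ge\lambda$ for unboundedly many $c\in C$. Suppose not. Since $\cf(\lambda)>\delta$, the function $\beta$ is bounded below $\lambda$ on a tail of $S$. Lemma~\ref{count} and the GCH in $K$ now show that $\lambda=(\mu^+)^K$, where $\mu$ is a cardinal of $K$ with $\kappa<\mu\le o(\kappa)$ and $\cf^K(\mu)\le\kappa$. The same lemma shows that
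\begin{equation}\label{unb}
\text{$\beta$ is not bounded below $\mu$ on any stationary subset of $S$.}
\end{equation}

The ordinal $\mu$ is a cardinal of $N$. To see this, work in $N$. By (K5) the sets in $K$ are cofinal in $([\mu]^\kappa,\subset)$. Fewer than $\lambda$ of them lie in a family of size $\mu$ in $K$, and diagonalization in $K$ shows that such a family is not cofinal. So $\cf([\mu]^\kappa,\subset)\ge\lambda$. If $|\mu|<\mu$, however, then (K5) gives $\cf([|\mu|]^\kappa,\subset)\le(|\mu|^+)^K<\lambda$.

Since $\lambda$ is not exceptional, either $\cf^K(\mu)<\kappa$ and $\cf(\mu)\ne\delta$, or $\cf^K(\mu)=\kappa$. Suppose that $\beta(c)<\mu$ for stationarily many $c\in S$. In the first case this contradicts \eqref{unb} directly. In the second, take an increasing cofinal $s\colon\kappa\to\mu$ in $K$. For large $c$, the least $\xi$ with $s(\xi)>\beta(c)$ lies in $\ran(j_c)\cap\kappa=c$, and Fodor's lemma contradicts \eqref{unb}.

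So $\beta(c)\ge\mu$ for unboundedly many $c\in S$. For large $c\in S$ the cofinality of $j_c^{-1}(\mu)$ is $\cf(\mu)$ in the first case and $\cf(c)$ in the second. In both cases it is at most $\sigma$, and lemma~\ref{jump} proves the claim.

Let $Z_\gamma=\{c\in C:\beta(c)\ge\lambda+\gamma\}$. We have shown that $Z_0$ is unbounded. If $0<\gamma<\delta$ and $Z_{\gamma'}$ is unbounded for all $\gamma'<\gamma$, then by lemma~\ref{semi} every common limit point of these sets in $S$ belongs to $Z_\gamma$. Thus every $Z_\gamma$ with $\gamma<\delta$ is unbounded. Lemma~\ref{semi} at $\kappa$ now gives $o(\kappa)\ge\lambda+\delta$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{jump}]
Suppose that $\mu\le\beta(c)<(\mu^+)^K$, and put $\mu_c=j_c^{-1}(\mu)$. Then $\mu_c\le o(c)<\len(F_c)$, so $M_c|\mu_c=K|\mu_c$. By lemma~\ref{images} and (K1) we have $j_c(\len(F_c))<(\mu^+)^K$. Hence $K|\theta(\kappa)$, and so $M$, contains a subset of $\mu$ which codes a well ordering of this type and has all its proper initial segments in $M|\mu$. By elementarity there is $A\subset\mu_c$ in $M_c$ which codes a well ordering of type $\len(F_c)$ and has all its proper initial segments in $K|\mu_c$.

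Let $B\subset\mu_c$ be the set of positions of these initial segments in the canonical well ordering of $K|\mu_c$. Then $B\in M_c$. Choose $B'\subset B$ of size $\cf(\mu_c)$ such that the corresponding initial segments have union $A$. Then $B'\in N$, so by (K5) there is $e\colon c\to\mu_c$ in $K$ with $B'\subset\ran(e)$.

By (I3), $e$ is in $M_c$, and the set $e^{-1}[B]\subset c$ is in $K$. Thus $B\cap\ran(e)\in K$, and hence $A\in K$. This is impossible, because $\len(F_c)$ is a cardinal of $K$ above $\mu_c$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{count}]
By lemma~\ref{images} and (K1) we can increase $\eta$, without changing its cardinality in $K$, so that $j_c(\len(F_c))\le\eta$ for all large critical points $c$. We still have $\eta<\theta(\kappa)$. Let $\nu$ be the least cardinal of $N$ above $(|\eta|^\kappa)^K$, and suppose that $\nu\le\lambda$.

We apply two theorems of Shelah \cite[Chapters II, VIII, IX]{Sh} in $N$. First, if $\kappa$ is a strong limit of cofinality $\delta>\omega$, then every successor cardinal in $(\kappa,2^\kappa]$ is the true cofinality, modulo bounded sets, of a product of $\delta$ regular cardinals below $\kappa$. Second, a $<^*$-increasing sequence of functions on $\delta$ whose length is regular and greater than $2^\delta$ has an exact upper bound.

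By the first theorem there is in $N$ a $<^*$-minimal $f\colon\delta\to\kappa$ which bounds a $<^*$-increasing $\nu$-sequence. Replace $f$ by an exact upper bound, and then replace its values by their cofinalities. Now $f$ is still minimal, its values are regular in $N$, and $\prod f$ has a scale of length $\nu$ in $N$. Since $\kappa$ is a strong limit, $f$ converges to $\kappa$.

We will find $a<^*f$, converging to $\kappa$, such that $N$ contains a $<^*$-increasing $\nu$-sequence of $a$-accessible functions. This will finish the proof. For by lemma~\ref{access}, $\nu$ of these functions have the same witness $e$. They yield an increasing $\nu$-sequence below $\xi\mapsto\otp(e[a(\xi)^{<\omega}])$. This function is $<^*f$, since each $f(\xi)$ is a cardinal of $N$, and that contradicts the minimality of $f$.

We define $a(\xi)$ for large $\xi$ by cases on $x=f(\xi)$, always with $\sup(D\cap x)\le a(\xi)<x$. The cases divide a tail of $\delta$ into three sets, which belong to $N$. It suffices to find the increasing sequence separately on each of them that is unbounded.

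\emph{Case 1: $x$ is not a limit of critical points.} Let $i$ be least with $\len(F_i)\ge x$. Put $a(\xi)=c_i$ if $c_i<x$, and $a(\xi)=\sup_{k<i}\len(F_k)$ otherwise. Then $H(a(\xi))=\ran(j_i)$, so $H(a(\xi))\cap\eta$ has order type at least $x$. On these coordinates, therefore, every member of $\prod f$ has the form $b^*$ with $b$ an $a$-accessible function. By lemma~\ref{rank}, $N$ can convert its scale into the required sequence.

\emph{Case 2: $x$ is a limit of critical points, and $H(y)\cap x$ is cofinal in $x$ for some $y<x$.} Let $a(\xi)$ be such a $y$. On these coordinates the $a$-accessible functions are cofinal in $\prod f$, so $N$ has a scale consisting of them.

\emph{Case 3: otherwise.} Since $x$ is regular in $N$, we have $\cf(x)>\sigma\ge\omega_1$. The set $T=\{y<x:H(y)\cap x=y\}$ is closed and unbounded in $x$. We will discard initial segments of $T$ several times. By lemma~\ref{thread} we may assume that $T$ lies on one thread.

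For an interval $I\subset x$ put $\beta(I)=\sup\{\beta(c)+1:c\in T\cap I\}$. We may assume that $\beta([y,x))$ has the same value $\beta^*$ for all $y<x$. Suppose there were bounded intervals $I$ with $\beta(I)=\beta^*$ arbitrarily high in $x$. At a limit $\alpha$ of $\omega_1$ of them, lemma~\ref{semi} would give $\beta(\alpha)\ge\beta^*$, which is absurd. So we may assume that $\beta([0,y))<\beta^*$ for all $y<x$.

It follows that there is a closed unbounded set of $\alpha\in T$ such that, for each $y<\alpha$, some $c\in T\cap(y,\alpha)$ has $\beta(c)\ge\beta([0,y))$. If such an $\alpha$ has cofinality $\omega_1$, then lemma~\ref{semi} shows that $\beta(\alpha)>\beta(c)$ for all $c\in T\cap\alpha$. Also $\beta(\alpha)\in H(\alpha)$. By Fodor's lemma we can choose $a(\xi)$, above the discarded points, so that cofinally many members $\alpha$ of $T_\xi=T\setminus(a(\xi)+1)$ satisfy
\begin{equation}\label{record}
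\beta(\alpha)\in H(a(\xi))\quad\text{and}\quad\beta(\alpha)>\beta(c)\text{ for all }c\in T_\xi\cap\alpha.
\end{equation}

Work on the coordinates of case~3. Let $R$ be the set of pairs $(t,b)$ such that $t\in\prod f$, $b$ is $a$-accessible, and for all large $\xi$ we have $t(\xi)\in T_\xi$ and $b(\xi)=\beta(t(\xi))$. Then $R\in N$, by lemmas~\ref{rank} and~\ref{access}. Indeed, the condition $t(\xi)\in T_\xi$ says that $a<^*t$ and that no $t$-accessible function takes values in $[t(\xi),f(\xi))$ unboundedly often. The last condition says that $b^*=^*o\circ t$, where $b^*$ is computed from the sets $H(t(\xi))$.

Given in $N$ fewer than $\nu$ members of $R$, bound their first coordinates by some $g\in\prod f$. Choose $t(\xi)>g(\xi)$ satisfying \eqref{record}. This yields a member of $R$ whose second coordinate dominates all the given second coordinates. So the required sequence can be built by recursion in $N$.
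\end{proof}

\section{Cofinality $\omega_1$}

When $\delta=\omega_1$ the limit points of $D$ have countable cofinality, and lemma~\ref{semi} does not apply to them. The next lemma is a substitute below $\kappa^{+\omega}$. Its proof adapts the level by level identification of indiscernibles in \cite{GM}.

\begin{lemma}\label{omega}
Suppose that $\mu=(\kappa^{+\omega})^K\le o(\kappa)$. Let $\alpha\in C$ have cofinality $\omega$, with $\mu\in\ran(j_\alpha)$. Suppose that for each $n$ there are cofinally many $c\in C\cap\alpha$ with $\beta(c)\ge(\kappa^{+n})^K$. Then $\beta(\alpha)\ge\mu$.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{main}(ii) from lemma~\ref{omega}]
We have $\lambda=(\mu^+)^K$ by (K2) and $\mu\le o(\kappa)$ by (K6). By (K5), $\cf^K(\mu)\le\kappa$, and equality fails because $\cf(\mu)\ne\delta$. So $\cf^K(\mu)\le\sigma$. It is enough to find arbitrarily large $c\in C$ with $\beta(c)\ge\mu$. For then lemma~\ref{jump} gives $\beta(c)\ge\lambda$, and lemma~\ref{semi} gives $o(\kappa)>\lambda$.

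By lemma~\ref{count}, $\beta$ is not bounded below $\mu$ on any tail of $C$. If $\mu=(\kappa^{+\omega})^K$ we can therefore apply lemma~\ref{omega}.

Suppose that $\cf(\mu)>\omega_1$, and that $\beta(c)<\mu$ for all $c\in C$ above some $y<\kappa$. Let $\alpha$ be least such that the values of $\beta$ on $C\cap(y,\alpha)$ are cofinal in $\mu$. Then $\alpha$ is a limit point of $C$ and $\cf(\alpha)=\cf(\mu)$, so $\alpha<\kappa$. Lemma~\ref{semi} gives $\beta(\alpha)\ge\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of lemma~\ref{omega}]
Let $Q_c=j_c^{-1}(K|\mu)$, a level of $M_c$, and let $c^{(m)}$ be the $m$th cardinal successor of $c$ in $Q_c$. Suppose first that $F_\alpha\notin Q_\alpha$. Then $Q_\alpha$ is a level of $K$, and it contains $\ps(\alpha)\cap K$ by lemma~\ref{images}. By (K1) the total extenders on $\kappa$ in $K|\mu$ have order type $\mu$. Hence $o(\alpha)\ge j_\alpha^{-1}(\mu)$, as required.

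Suppose instead that $\alpha^{(n)}<\ind(F_\alpha)<\alpha^{(n+1)}$. Then $Q_\alpha|\alpha^{(n)}=K|\alpha^{(n)}$. For $1\le m\le n$, the ordinal $\alpha^{(m)}$ is a successor cardinal of $K$, and so has uncountable cofinality by (K2). Choose a cofinal $S\subset C\cap\alpha$ of order type $\omega$ on which $Q_c$ is defined and $\beta(c)\ge(\kappa^{+n+1})^K$. For $c\in S$ the structure $Q_c|c^{(n+1)}$ is a level of $K$. For $x\in Q_\alpha$ put $x_c=j_{c\alpha}^{-1}(x)$.

We show by induction on $m\le n$ that $N$ contains the map taking $x\in Q_\alpha|\alpha^{(m)}$ to $\langle x_c:c\in S\rangle$, modulo finite sets. This is trivial for $m=0$. Each member of $Q_\alpha|\alpha^{(m+1)}$ is coded by a set $B\subset\alpha^{(m)}$ in $Q_\alpha$, so for the induction step it suffices to treat such sets.

If $m=0$ then $B_c=B\cap c$. If $m>0$, then $\langle B_c\rangle$ is, up to finite changes, the only sequence of sets $B'_c\in\ps(c^{(m)})\cap Q_c$ such that for every $\zeta<\alpha^{(m)}$
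\[B'_c\cap\zeta_c=(B\cap\zeta)_c\quad\text{for all but finitely many }c\in S.\]
For if $j_{c\alpha}(B'_c)\ne B$ for infinitely many $c$, then a single $\zeta<\alpha^{(m)}$ lies above a point of difference for each of them. This completes the induction.

Now let $A\subset\alpha^{(n)}$ be in $Q_\alpha$. The sequence $\langle A_c\rangle$ is in $N$, and $\zeta\in A$ if and only if $\zeta_c\in A_c$ for almost all $c$. So $A\in N$. In particular, $N$ contains the first level of $Q_\alpha$ above $\ind(F_\alpha)$ with projectum $\alpha^{(n)}$. By (K3) this level is in $K$. Then $\ind(F_\alpha)$ is not a cardinal of $K$, contrary to (I3).
\end{proof}

\section{The Exceptional Case}

We now prove theorem~\ref{sharp}, working in a model of its hypothesis. The forcing is a version of Merimovich's extender based Magidor forcing \cite{Me11,Me16}, and our proof of the Prikry property uses his method. The theorem of \cite{Me16} requires the first extender to move $\kappa$ at least to $\mu$, whereas our extenders have lengths increasing to $\mu$. Such sequences occur in \cite{GMa} for cofinality $\omega$ and in \cite{BG} for Radin forcing. We give the details needed here.

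\begin{definition}
A \emph{frame} of height $\beta\le\delta$ is a triple
\[b=(\rho,\langle\mu_\gamma:\gamma\le\beta\rangle,\langle E_\gamma:\gamma<\beta\rangle)\]
in which $\rho>\delta$ is inaccessible and the $\mu_\gamma$ are increasing cardinals above $\rho^+$. For $\gamma<\beta$ we require that $\mu_\gamma$ be regular, and that $E_\gamma$ be a $(\rho,\mu_\gamma)$-extender whose ultrapower $i_\gamma\colon V\to W_\gamma$ satisfies $H_{\mu_\gamma}\subset W_\gamma$ and $i_\gamma(\rho)>\mu_\gamma$.

An \emph{object} of level $\beta$ is a pair $\nu=(b,x)$, where $b$ is as above and $x$ is a partial injection from $\rho$ into $\mu_\beta$. We write $b_\nu$, $x_\nu$ and $\rho_\nu$ for its components.
\end{definition}

Each $W_\gamma$ is closed under $\rho$-sequences. It contains the initial part $b\res\gamma$ of height $\gamma$, which is a frame there. By hypothesis there is a frame of height $\delta$ with $\rho=\kappa$ and $\mu_\delta=\mu=\sup_{\gamma<\delta}\mu_\gamma$.

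\begin{definition}
We define \emph{blocks} $r=(b,\alpha,e,f,A)$ by recursion on $\rho$. Here $(b,e)$ is an object of level $\beta\ge\alpha$, $f\colon\dom(e)\to V_\rho$, and $A=\langle A_\gamma:\alpha\le\gamma<\beta\rangle$. Each $A_\gamma\subset V_\rho$ is a set of objects of level $\gamma$, and the following hold.
\begin{itemize}
\item[(i)] $A_\gamma$ is \emph{large}: $(b\res\gamma,e_\gamma)\in i_\gamma(A_\gamma)$, where $e_\gamma=e\res e^{-1}[\mu_\gamma]$.
\item[(ii)] For $\nu\in A_\gamma$ we have $\dom(x_\nu)\subset\dom(e)$, and
\[r\dn\nu=\bigl(b_\nu,\ \alpha,\ x_\nu,\ f\res\dom(x_\nu),\ \langle A_{\gamma'}\cap V_{\rho_\nu}:\alpha\le\gamma'<\gamma\rangle\bigr)\]
is a block.
\end{itemize}
For $\nu\in A_\gamma$ we also put
\[r\up\nu=\bigl(b,\ \gamma+1,\ e,\ f*x_\nu,\ \langle\{\nu'\in A_{\gamma'}:\nu\in V_{\rho_{\nu'}}\}:\gamma<\gamma'<\beta\rangle\bigr),\]
where $f*x$ agrees with $x$ on $\dom(x)$ and with $f$ elsewhere. The \emph{Cohen part} of $r$ is $s(r)=f\circ e^{-1}$.

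A block $r'=(b,\alpha,e',f',A')$ is a \emph{direct extension} of $r$, written $r'\le^*r$, if $s(r')\supset s(r)$ and the \emph{projection} $(b_{\nu'},x_{\nu'}\circ e'^{-1}\circ e)$ of each $\nu'\in A'_\gamma$ belongs to $A_\gamma$.
\end{definition}

Suppose that $\nu\in A_\gamma$, $\nu'\in A_{\gamma'}$, $\gamma<\gamma'$ and $\nu\in V_{\rho_{\nu'}}$. Then $\dom(x_\nu)\subset\dom(x_{\nu'})$ by (ii), and so
\begin{equation}\label{comm}
(r\dn\nu')\dn\nu=r\dn\nu,\qquad(r\dn\nu')\up\nu=(r\up\nu)\dn\nu',\qquad(r\up\nu)\up\nu'=r\up\nu'.
\end{equation}
The middle identity shows, by induction on $\rho$, that $r\up\nu$ is a block. If $r'\le^*r$ and an object $\nu'$ of $r'$ projects to $\nu$, then the definitions give
\begin{equation}\label{mono}
r'\dn\nu'\le^*r\dn\nu\quad\text{and}\quad r'\up\nu'\le^*r\up\nu.
\end{equation}

A finite sequence of blocks is extended by finitely many steps of two kinds. One may replace a block by a direct extension, or one may \emph{split} a block $r$ at level $\gamma$, replacing it by $(r\dn\nu,r\up\nu)$ for some $\nu\in A_\gamma$. Let $P(r)$ be the set of extensions of the single block $r$. Below $(r_0,\dots,r_n)$ it is the product of the $P(r_k)$. The product of the factors before $P(r_k)$ has size less than the cardinal $\rho$ of $r_k$.

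By \eqref{comm} and \eqref{mono}, any split can be moved to the front of a sequence of steps. So if $q\le r$ has been split at level $\gamma$, then $q\le(r\dn\nu,r\up\nu)$ for some $\nu\in A_\gamma$. In particular, for each $\gamma$ these conditions are predense below $r$.

\begin{lemma}\label{closed}
Given $b,\alpha,e,f$ and large sets $B_\gamma$, there is a block with $A_\gamma\subset B_\gamma$. Given fewer than $\rho$ blocks with the same $b$ and $\alpha$, and a partial function $s\colon\mu_\beta\to V_\rho$ of size at most $\rho$ which extends their Cohen parts, there is a common direct extension with Cohen part $s$. In particular $\le^*$ is ${<}\rho$-closed.
\end{lemma}

\begin{proof}
Define $A_\gamma$ by recursion as the set of objects in $B_\gamma$ which satisfy (ii). It is large, because applying the operation $\dn$ in $W_\gamma$ at $(b\res\gamma,e_\gamma)$ gives the block
\[r\res\gamma=(b\res\gamma,\ \alpha,\ e_\gamma,\ f\res\dom(e_\gamma),\ A\res\gamma).\]
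For the second assertion, let $e'$ enumerate $\dom(s)$. In $W_\gamma$, the object $(b\res\gamma,e'_\gamma)$ projects to the corresponding object of each given block. Hence the objects which project into all the given sets form a large set.
\end{proof}

\begin{lemma}\label{prep}
Let $O\subset P(r)$ be open. There is $p\le^*r$ such that, for every object $\nu$ of $p$ and every $\ell\le p\dn\nu$, if $(\ell,u)\in O$ for some $u\le^*p\up\nu$ then $(\ell,p\up\nu)\in O$.
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the set of Cohen parts extending $s(r)$, ordered by extension. It is $\rho^+$-closed. Let $\ell\in V_\rho$, and let $g$ be a partial function from $\mu_\beta$ to $V_\rho$ of size less than $\rho$. A \emph{witness} for $(s,g,\ell)$ is a block $u$ with Cohen part $s*g$ such that $(\ell,u)\in O$. Let $O_{g,\ell}$ consist of those $s\in\mathbb S$ with $\dom(g)\subset\dom(s)$ such that either $s$ has a witness or no extension of $s$ has one. This set is dense.

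Take an elementary submodel $Y$ of a large $H_\chi$, of size $\rho$ and closed under sequences of length less than $\rho$, with $r,O\in Y$. Let $s^*$ be the union of a descending sequence in $\mathbb S\cap Y$ which meets all the dense sets in $Y$. Take $p_0\le^*r$ with Cohen part $s^*$, and let $e$ be its enumeration.

For each object $\nu$ of $p_0$, the function $g_\nu=x_\nu\circ e^{-1}$ is in $Y$. For $\ell\le p_0\dn\nu$ choose $s\subset s^*$ in $O_{g_\nu,\ell}$, and let $u_{\nu,\ell}$ be a witness for $(s,g_\nu,\ell)$ if there is one. At each level $\gamma$, consider the objects $\nu'$ which project into the set of level $\gamma$ of $u_{\nu,\ell}$ whenever $\nu,\ell\in V_{\rho_{\nu'}}$, $\nu$ has level less than $\gamma$, and $u_{\nu,\ell}$ is defined. They form a large set, since $i_\gamma$ fixes $V_\rho$ pointwise. Shrink $p_0$ to a block $p$ which has only such objects.

Suppose that $\ell\le p\dn\nu$, $u\le^*p\up\nu$ and $(\ell,u)\in O$. Then $u$ is a witness for an extension of $s^*$, so $u_{\nu,\ell}$ is defined. By construction $p\up\nu\le^*u_{\nu,\ell}$, and hence $(\ell,p\up\nu)\in O$.
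\end{proof}

\begin{lemma}\label{prikry}
Every statement $\varphi$ of the forcing language of $P(r)$ is decided by a direct extension of $r$.
\end{lemma}

\begin{proof}
We use induction on $\rho$. Let $p$ be given by lemma~\ref{prep} for the set of conditions deciding $\varphi$. For an object $\nu$ of $p$, let $O^+_\nu$ and $O^-_\nu$ be the sets of $\ell\le p\dn\nu$ such that $(\ell,p\up\nu)$ forces $\varphi$ and $\lnot\varphi$, respectively.

Fix a level $\gamma$ and $q\le^*p$. Let $\nu'$ be an object of $q$ of level $\gamma$, with projection $\nu$. By the induction hypothesis there is $\ell_{\nu'}\le^*q\dn\nu'$ which decides whether the generic filter meets $O^+_\nu$, and whether it meets $O^-_\nu$. Then the condition $(\ell_{\nu'},q\up\nu')$ has one of three properties:
\begin{itemize}
\item[(a)] it forces $\varphi$;
\item[(b)] it forces $\lnot\varphi$;
\item[(c)] no $(\ell,u)$ with $\ell\le\ell_{\nu'}$ and $u\le^*q\up\nu'$ decides $\varphi$.
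\end{itemize}
The same property holds on a large set of $\nu'$. Each property persists when the two blocks are directly extended.

Let $\ell^*$ be the value of $i_\gamma(\nu'\mapsto\ell_{\nu'})$ at the object $(b\res\gamma,e_\gamma)$ given by $q$. Then $\ell^*\le^*q\res\gamma$. As in lemma~\ref{closed}, there is $q'\le^*q$ with Cohen part $s(q)\cup s(\ell^*)$ such that $q'\res\gamma\le^*\ell^*$. For a large set of objects $\nu''$ of $q'$ of level $\gamma$ we then have $q'\dn\nu''\le^*\ell_{\nu'}$, where $\nu'$ is the projection of $\nu''$. After shrinking $q'$, all its splits at level $\gamma$ have the same one of the three properties.

There are fewer than $\rho$ levels, so by lemma~\ref{closed} we can obtain $p'\le^*p$ for which this holds at every level. If some level has property (a) or (b), then $p'$ decides $\varphi$ by predensity. Otherwise take any extension of $p'$ which decides $\varphi$. If it had been split, then its largest split level would contradict (c). So it is a direct extension.
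\end{proof}

\begin{proof}[Proof of theorem~\ref{sharp}]
Force with $P(r)$, where $r$ is a block with $\alpha=0$ on our frame at $\kappa$. The generic filter $G$ selects a frame of each height $\gamma<\delta$. The cardinals $\rho_\gamma$ of these frames increase, and by density they are cofinal in $\kappa$.

Suppose that $u$ is a block at $\rho$, that $|P_0|,\zeta<\rho$, and that $\dot B$ is a $P_0\times P(u)$-name for a subset of $\zeta$. By lemmas~\ref{closed} and~\ref{prikry}, some direct extension of $u$ decides, for all $\ell\in P_0$ and $\xi<\zeta$, whether $\ell$ forces $\xi\in\dot B$. It therefore forces $\dot B$ to lie in the extension by $P_0$. Apply this to the blocks of a condition from right to left. It follows that no subset of $\delta$ is added, and that every subset of $\rho_\gamma$ is added by the part of the forcing below the split at level $\gamma$. That part has size less than $\kappa$. So $\kappa$ is a strong limit cardinal of cofinality $\delta$ in $V[G]$.

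Two conditions are compatible if they agree except in their last blocks and these have compatible Cohen parts. By the $\Delta$-system lemma the forcing is $\kappa^{++}$-c.c.

If $\kappa^+$ were collapsed, its cofinality would become less than $\kappa$. The factor below the last block $u$ of a condition is small, so it suffices to bound fewer than $\kappa$ many $P(u)$-names for ordinals below $\kappa^+$ by directly extending $u$. For one name, apply lemma~\ref{prep} to the set of conditions deciding it. The deciding conditions of the form $(\ell,p\up\nu)$ are predense below $p$, and there are only $\kappa$ of them. By lemma~\ref{closed} we can treat all the names in turn. Thus $\kappa^+$ is preserved.

It remains to compute $2^\kappa$. Call $\xi=e(i)$ \emph{active} in a block if $i\in\dom(x_\nu)$ for all objects $\nu$ of the block. This persists under direct extension. After a split by $\nu$, the ordinal $\xi$ is active in the upper block, whose Cohen part sends it to $x_\nu(i)$. In turn $x_\nu(i)$ is active in the lower block, whose Cohen part sends it to the old value $f(i)$.

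By density, each $\xi<\mu$ is active in the last block of some $p\in G$. Let $\gamma$ be a level of this block, and take $q\le p$ in $G$ which has been split at $\gamma$. Apply to $\xi$, from right to left, the Cohen parts of the blocks of $q$ above this split, and call the result $t_\xi(\gamma)$. By the preceding paragraph it is defined and does not depend on $q$. If $\xi\ne\xi'$ are both active in the last block of $p$, then $t_\xi(\gamma)\ne t_{\xi'}(\gamma)$ for all its levels $\gamma$, since each $x_\nu$ is injective.

Thus $2^\kappa\ge\mu$ in $V[G]$, and K\"onig's theorem gives $2^\kappa\ge\mu^+$. The forcing has size $\mu^+$ and is $\kappa^{++}$-c.c., so $2^\kappa=\mu^+$.
\end{proof}

\end{document}
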